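# Attenuation effect in neutrino oscillations to all orders in the matter potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** A detector with finite energy resolution loses sensitivity to remote structures of the matter density profile. This attenuation effect is known in the lowest orders in $\epsilon=2EV/\Delta m^2$. We prove it without expanding in $\epsilon$ and without assuming averaging in any layer, for an arbitrary profile, any length of trajectory and any number of neutrino states. The total variation $T$ of the potential need only satisfy $\epsilon_*\equiv E_{max}T/\Delta m^2<1/3$, as it does for solar neutrinos on every trajectory through the Earth. We show that (i) remote structures change the averaged mass-to-flavor probability by at most $\sin^2\Phi+\mathcal F\sin2\Phi$, where $\Phi\approx\epsilon_*$ and $\mathcal F$ is the attenuation factor; (ii) in the averaged logarithm of a ratio of probabilities, the unattenuated terms cancel in *every* order; (iii) for two flavors, the unattenuated effect has a definite sign and obeys limits that cannot be improved.

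## I. Introduction

The *attenuation effect* [1] determines which parts of the Earth can be studied with low energy neutrinos. A mass state that crosses a density structure acquires an admixture of the other mass states. The phase of this admixture at the detector grows with the distance to the structure. Beyond an attenuation length $\lambda_{att}$, integration over energy removes its contribution. The effect controls the nadir angle dependence of the solar neutrino signal and the reach of oscillation tomography [2, 3].

The effect was derived in the first order in $\epsilon$ [1]. The second order probability for an arbitrary profile was found in [4], and it contains a term that is not attenuated [3]. Ioannisian and Smirnov [5] traced the effect to averaging in a layer, smallness of $\epsilon$, and the choice of initial and final states. For two flavors and profiles with two or three layers, they showed that a remote structure contributes in the order $\epsilon^2$, and they computed this contribution. Recent analytic work on tomography also proceeds at fixed order [6].

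These results do not control the effect for a general profile. The phases in different layers are all functions of one energy, so they cannot in general be averaged separately. In higher orders they can cancel each other, which is the catch-up effect [7]. Moreover, $\int V dx\gg1$ for long trajectories in the Earth, so error estimates that grow with the length are of little use.

In this paper we treat the attenuation effect exactly. We

1. prove a bound on the effect of all remote structures on the averaged probability, independent of the length of the trajectory, Eq. (23);
2. show that the $\epsilon^2$ effect of [5], and all unattenuated terms of higher order, are absent from the averaged logarithm of a ratio of probabilities, Eq. (21);
3. find the sign and the exact range of the unattenuated effect for two flavors, Eqs. (30) and (31).

The method is continuation to complex values of $1/E$. Two ideas are borrowed. Exponential insensitivity of amplitude ratios to distant parts of a potential, at large complex values of the spectral parameter, is known from local Borg–Marchenko theorems [8]. Averaging a logarithm over phases is a known device in the optics of layered media [9]. The new ingredient is an estimate that holds down to real energies, with constants independent of the length, the number of states and the mass hierarchy.

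The paper is organized as follows. In Sec. II we define the setup and the attenuation factor. Sec. III shows the cancellation for two layers, and Sec. IV proves it for an arbitrary profile. In Sec. V we bound the averaged probabilities in different channels. The two-flavor limits are derived in Sec. VI. Conclusions are given in Sec. VII.

## II. Attenuation factor

Consider $N$ mass states, numbered in order of increasing mass. In the mass basis

$$
i\frac{d\psi}{dx}=\left[kM+\mathcal V(x)\right]\psi,\qquad k\equiv\frac{\Delta m^2_{21}}{2E},\qquad M={\rm diag}(0,1,\mu_3,\dots,\mu_N), \tag{1}
$$

where $\mu_j=\Delta m^2_{j1}/\Delta m^2_{21}\ge1$. The potential $\mathcal V$ is any Hermitian, energy independent matrix of bounded variation that vanishes outside $0\le x\le L$. The detector is at $x=L$. Unless stated otherwise, the initial state is $\nu_1$.

For a Hermitian matrix $A$, let $\|A\|$ be the difference between its largest and smallest eigenvalues. For the standard potential $\mathcal V=V|\nu_e\rangle\langle\nu_e|$ we have $\|\mathcal V\|=|V|$. Let $T$ be an upper bound on the total variation $\int\|d\mathcal V\|$, including the jumps at both ends. Since the potential starts and ends at zero, $\|\mathcal V(x)\|\le T/2$.

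A bar denotes the energy average, $\bar f=\int dk\,w(k)f(k)$. The normalized weight $w\ge0$ includes the resolution function, flux and cross-section. It vanishes for $k<K\equiv\Delta m^2_{21}/2E_{max}$. We assume throughout that

$$
\epsilon_*\equiv\frac{T}{2K}<\frac13,\qquad\text{and define}\qquad \sin2\Phi\equiv\frac{2\epsilon_*}{1-\epsilon_*},\quad 0\le\Phi<\frac\pi4 . \tag{2}
$$

If the density rises and falls once, $\epsilon_*$ is the value of $\epsilon$ at the highest density and energy.

In the first order, a structure at distance $\ell$ enters through the average of $e^{-ik\ell}$ [1]. We need a slightly more general quantity. Consider functions $f$ that are analytic in the quadrant

$$
\mathcal D=\{k=\kappa-iy:\ \kappa\ge K,\ y\ge0\}\qquad\text{and obey}\qquad |f(\kappa-iy)|\le e^{-y\ell}. \tag{3}
$$

We define the *attenuation factor* $\mathcal F(\ell)$ as the supremum of $|\bar f|$ over these functions. Since $e^{-ik\ell}$ is one of them, $\mathcal F$ is at least as large as the first order factor. Two estimates show that it decreases in the same way.

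The function $i\int_0^\infty dt\,f(k-it)$ is a primitive of $f$ and obeys the bound in (3) with an extra factor $1/\ell$. Integrating by parts $n$ times, we obtain

$$
\mathcal F(\ell)\le\frac1{\ell^n}\int dk\,|w^{(n)}(k)|. \tag{4}
$$

For a sharp bin one takes $n=1$ and includes the jumps of $w$. Any integrable $w$ can be approximated by smooth ones, so $\mathcal F\to0$ as $\ell\to\infty$ in all cases.

Now let $w\propto e^{-(k-k_0)^2/2\sigma^2}$ for $k\ge K$. Then $|w(\kappa-iy)|=w(\kappa)e^{y^2/2\sigma^2}$. Deform the contour so that it runs from $K$ down to $K-i\sigma^2\ell$ and then horizontally. The horizontal part gives at most $e^{-\sigma^2\ell^2/2}$. On the vertical part the integrand is at most $w(K)e^{-y\ell/2}$. Therefore

$$
\mathcal F(\ell)\le e^{-2(\ell/\lambda_{att})^2}+\frac{2w(K)}{\ell},\qquad \lambda_{att}=\frac2\sigma . \tag{5}
$$

With $\sigma/k_0=\sigma_E/E$, the first term is the attenuation factor of [1, 5]. The second is due to the cut at $E_{max}$ and is exponentially small when the cut lies in the tail.

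## III. Two layers case

Let us begin with the setting of [5]: two flavors, a remote structure $s$, and a uniform layer $d$ with mixing angle $\theta_d$ in front of the detector. The state at the detector is $\cos\theta_x\,\nu_{1m}+\sin\theta_x\,e^{-i\phi}\nu_{2m}$, where $\theta_x$ carries the information about the structure. Then

$$
P\equiv P_{1e}=\cos^2\theta_d-\cos2\theta_d\sin^2\theta_x+\tfrac12\sin2\theta_d\sin2\theta_x\cos\phi . \tag{6}
$$

Averaging over $\phi$ leaves the second term, which is the $\epsilon^2$ effect of [5].

**1.** Let us average the logarithm instead. Jensen's formula reads

$$
\int_0^{2\pi}\frac{d\phi}{2\pi}\ln|a+be^{-i\phi}|^2=\ln\max(|a|^2,|b|^2). \tag{7}
$$

For $\theta_x<\min(\theta_d,\pi/2-\theta_d)$, the average of $\ln P$ is $\ln(\cos^2\theta_d\cos^2\theta_x)$, and that of $\ln(1-P)$ is $\ln(\sin^2\theta_d\cos^2\theta_x)$. Hence

$$
\int_0^{2\pi}\frac{d\phi}{2\pi}\ln\frac{P}{1-P}=\ln\cot^2\theta_d . \tag{8}
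$$

The structure has dropped out exactly. In the graphic representation, the condition on $\theta_x$ means that the precession cone does not enclose the flavor axis. Some such condition is necessary: for $\theta_d<\theta_x<\pi/2-\theta_d$ the same average equals $\ln\cot^2\theta_x$.

**2.** No other function of $P$ has this property. For a twice differentiable $f$, Eq. (6) gives

$$
\int_0^{2\pi}\frac{d\phi}{2\pi}f(P)=f(p)+\theta_x^2\,\frac{d}{dp}\left[p(1-p)f'(p)\right]+o(\theta_x^2),\qquad p=\cos^2\theta_d. \tag{9}
$$

The second term vanishes on an interval of $p$ only if $f=c_1+c_2\ln[p/(1-p)]$ there.

**3.** Suppose now that the phases in $s$ and $d$ are equal and vary together. Let $z=e^{-i\phi}$, and let $\alpha=\theta_s-\theta$ and $\beta=\theta_d-\theta_s$ be the two jumps of the mixing angle, with $\theta$ the vacuum angle. The amplitudes of $\nu_{1m}$ and $\nu_{2m}$ at the detector are

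$$
a_1=\cos\beta\cos\alpha-z\sin\beta\sin\alpha,\qquad a_2=z\,(\sin\beta\cos\alpha+z\cos\beta\sin\alpha). \tag{10}
$$

The product $a_1^*a_2$ contains a term independent of $z$. It adds $-\frac12\sin2\theta_d\sin2\alpha\sin^2\beta$ to the result of layer-by-layer averaging. This is a catch-up term [7]. In contrast, $a_2/a_1$ contains only positive powers of $z$, so for small jumps Eq. (8) still holds. This suggests working with ratios of amplitudes.

## IV. Attenuation in a medium with an arbitrary profile

Consider two profiles, $\mathcal V$ and $\tilde{\mathcal V}$, that obey (2) and coincide within a distance $d$ of the detector. They are otherwise arbitrary. If their lengths differ, we extend the shorter one by vacuum, in which $\nu_1$ is stationary.

We solve (1) for $k=\kappa-iy\in\mathcal D$. Angular brackets denote expectation values in the normalized state $\psi/|\psi|$.

**1. Confinement of the state.** We first show that at every point of the trajectory and for all $k\in\mathcal D$,

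$$
\langle M\rangle\le\sin^2\Phi . \tag{11}
$$

It is enough to consider piecewise constant profiles. Indeed, a profile of bounded variation is the $L^1$ limit of step functions with no larger variation, and $\psi$ is continuous under this limit.

Let $H=\kappa M+\mathcal V$ be the Hermitian part of the Hamiltonian, with lowest eigenvalue $\lambda$ and corresponding eigenstate $\nu_m$. By Weyl's inequalities, the gap above $\lambda$ is at least $g\equiv\kappa-T/2$. Introduce

$$
q\equiv\frac{\langle H\rangle-\lambda}{g},\qquad G\equiv2\sqrt{q(1-q)} . \tag{12}
$$

The angle $\vartheta$ between $\psi$ and $\nu_m$ satisfies $\sin^2\vartheta\le q$. Initially $q=0$. We will prove that, as long as $q<1/2$,

$$
G\le\frac{T(x)}{g}, \tag{13}
$$

where $T(x)$ is the variation accumulated up to $x$. Since $T/g\le\sin2\Phi<1$, continuity then prevents $q$ from reaching $1/2$, so that $q\le\sin^2\Phi$ everywhere.

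*At a jump* $W$ of the potential, interpolate $\mathcal V\to\mathcal V+\xi W$, $0\le\xi\le1$, with $\psi$ fixed. The difference of the projectors on $\psi$ and $\nu_m$ has nonzero eigenvalues $\pm\sin\vartheta$. With the Hellmann–Feynman formula this gives

$$
g\frac{dq}{d\xi}=\langle W\rangle-\langle\nu_m|W|\nu_m\rangle\le\|W\|\sin\vartheta\le\|W\|\sqrt q . \tag{14}
$$

For $0<q<1/2$ we have $0<dG/dq=(1-2q)/\sqrt{q(1-q)}\le1/\sqrt q$. So $G$ grows by at most $\|W\|/g$, and (13) is preserved.

*Inside a layer*, $d\psi/dx=-iH\psi-yM\psi$. Define ${\rm Cov}(A,B)={\rm Re}\langle AB\rangle-\langle A\rangle\langle B\rangle$ and $\Sigma^2={\rm Cov}(H,H)$. Using $M=(H-\mathcal V)/\kappa$, the Cauchy–Schwarz inequality and ${\rm Cov}(\mathcal V,\mathcal V)\le\|\mathcal V\|^2/4$, we find

$$
g\frac{dq}{dx}=-2y\,{\rm Cov}(M,H)\le-\frac{2y}{\kappa}\,\Sigma\left(\Sigma-\frac{\|\mathcal V\|}{2}\right). \tag{15}
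$$

The gap implies $\langle(H-\lambda)^2\rangle\ge g^2q$, and hence $\Sigma\ge gG/2$. Also $\|\mathcal V(x)\|\le T(x)$. So whenever $G>T(x)/g$, the right side of (15) is not positive. Thus $G$ cannot rise above $T(x)/g$, which proves (13).

Finally, cut the profile at a given point $x$ by a jump to vacuum. The cut profile has variation $T(x)+\|\mathcal V(x)\|\le T$. After the cut $H=\kappa M$ and $\lambda=0$, so $\langle M\rangle=gq/\kappa\le q\le\sin^2\Phi$. This is (11).

Since $\mu_j\ge1$, Eq. (11) gives $|\psi_1|\ge|\psi|\cos\Phi$. The solution $\psi$ is an entire function of $k$ and is never zero. Therefore the vector of amplitude ratios at the detector is analytic in $\mathcal D$ and bounded:

$$
u\equiv\frac{(\psi_2,\dots,\psi_N)}{\psi_1},\qquad |u|\le\tan\Phi . \tag{16}
$$

**2. Loss of memory.** Let $\chi=|\psi\wedge\tilde\psi|/(|\psi||\tilde\psi|)$ be the sine of the angle between the solutions for the two profiles. Both states are within $\Phi$ of $\nu_1$, so $\chi\le\sin2\Phi$.

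On the common part of the trajectory they obey the same equation. If $\chi=0$ at one point there, it stays zero. Otherwise

$$
\frac{d\ln|\psi|}{dx}=-y\langle M\rangle,\qquad \frac{d\ln|\psi\wedge\tilde\psi|}{dx}=-y\,{\rm tr}(\Pi M),
$$

where $\Pi$ projects on the plane spanned by $\psi$ and $\tilde\psi$. From $M\ge1-|\nu_1\rangle\langle\nu_1|$ we get ${\rm tr}(\Pi M)\ge1$. Using (11) for both states,

$$
\frac{d\ln\chi}{dx}\le-y\,(1-2\sin^2\Phi)=-y\cos2\Phi . \tag{17}
$$

At the detector $|\psi\wedge\tilde\psi|\ge|\psi_1\tilde\psi_1||u-\tilde u|$, so $|u-\tilde u|\le\chi/\cos^2\Phi$. Consequently,

$$
|u-\tilde u|\le2\tan\Phi\;e^{-y\,d\cos2\Phi}. \tag{18}
$$

**3. Integration over energy.** Let $h(k,u)$ be analytic for $k\in\mathcal D$ and $|u|\le\tan\Phi$, with $|h(k,u)-h(k,\tilde u)|\le C|u-\tilde u|$. By (18), the difference $h(k,u)-h(k,\tilde u)$ is a multiple of a function of the class (3). Hence

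$$
\left|\,\overline{h(k,u)}-\overline{h(k,\tilde u)}\,\right|\le C\delta,\qquad \delta\equiv2\tan\Phi\;\mathcal F(d\cos2\Phi). \tag{19}
$$

Thus *every analytic function of the amplitude ratios is attenuated in all orders*.

A logarithm of a ratio of probabilities is the real part of such a function. Write $|U_{\alpha1}|=\cos\theta_\alpha$ and $r_\alpha=(U_{\alpha2},\dots,U_{\alpha N})/U_{\alpha1}$, so that $|r_\alpha|=\tan\theta_\alpha$. The amplitude of $\nu_\alpha$ is $U_{\alpha1}\psi_1(1+r_\alpha\cdot u)$. The factor $\psi_1$ cancels in the ratio:

$$
\ln\frac{P_{1\alpha}}{P_{1\beta}}=\ln\frac{|U_{\alpha1}|^2}{|U_{\beta1}|^2}+2\,{\rm Re}\left[\ln(1+r_\alpha\cdot u)-\ln(1+r_\beta\cdot u)\right]. \tag{20}
$$

If $\theta_\alpha,\theta_\beta<\pi/2-\Phi$, both logarithms are analytic for $|u|\le\tan\Phi$. Then (19) gives

$$
\boxed{\;\left|\,\overline{\ln\frac{P_{1\alpha}}{P_{1\beta}}}-\overline{\ln\frac{\tilde P_{1\alpha}}{\tilde P_{1\beta}}}\,\right|\le(C_\alpha+C_\beta)\,\delta,\qquad C_\alpha=\frac{2\tan\theta_\alpha}{1-\tan\theta_\alpha\tan\Phi}.\;} \tag{21}
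$$

There is no term of order $\epsilon^2$, or of any other order, without the factor $\mathcal F$. For two flavors with $\theta\le\pi/4$, the quantity in (21) is $\ln[P/(1-P)]$, and the condition on the angles is $\Phi<\theta$.

## V. Attenuation of the averaged probabilities

A detector that does not resolve the oscillations measures $\bar P$ itself. Let us consider the different channels.

**1. The transition $\nu_1\to\nu_\alpha$.** Let $\Pi^\alpha$ be the projector on the detected flavor, written in blocks with respect to $\nu_1$ and its complement. For real $k$,

$$
P\,(1+|u|^2)=\Pi^\alpha_{11}+2\,{\rm Re}(\Pi^\alpha_{1\perp}u)+u^\dagger\Pi^\alpha_{\perp\perp}u.
$$

This gives the exact decomposition

$$
P=P_{loc}+Q,\qquad P_{loc}=\Pi^\alpha_{11}+2\,{\rm Re}(\Pi^\alpha_{1\perp}u),\qquad Q=u^\dagger\Pi^\alpha_{\perp\perp}u-|u|^2P . \tag{22}
$$

For a projector $2|\Pi^\alpha_{1\perp}|\le1$. By (19), the averages of $P_{loc}$ for the two profiles differ by at most $\delta$. By (16),

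$$
-P\tan^2\Phi\le Q\le(1-P)\tan^2\Phi.
$$

Therefore $(1+\tan^2\Phi)(P-\tilde P)\le P_{loc}-\tilde P_{loc}+\tan^2\Phi$, and the same holds with the profiles interchanged. Averaging, we obtain

$$
\boxed{\;\left|\bar P_{1\alpha}-\bar{\tilde P}_{1\alpha}\right|\le\sin^2\Phi+\sin2\Phi\;\mathcal F(d\cos2\Phi).\;} \tag{23}
$$

For small $\epsilon_*$ the right side is $\epsilon_*^2+2\epsilon_*\mathcal F$. So the $\epsilon^2$ suppression found in [5] for layered models holds for every profile that obeys (2).

The coefficient of $\epsilon_*^2$ cannot be lowered for general potentials and detected states. To see this, take two states and a remote layer with $\mathcal V=V\sigma_x/2$, half an oscillation length thick. In a narrow energy interval it reduces the probability to detect $\nu_1$ by $\epsilon_*^2/(1+\epsilon_*^2)$ relative to vacuum.

**2. Other mass states.** Let the masses be distinct, and let $\psi^{(i)}$ be the solution that starts as $\nu_i$. The sum $\sum_{i\le n}P_{i\alpha}$ is the probability that $\nu_\alpha$ is occupied in the antisymmetric state $\psi^{(1)}\wedge\dots\wedge\psi^{(n)}$. It is therefore the expectation value of a projector.

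Up to a phase, this state obeys an equation of the form (1) with $k=\Delta m^2_{n+1,n}/2E$, and it starts in the lowest level. Its potential is the sum of $n$ one-particle potentials, with variation at most $\min(n,N-n)\,T$. So (23) holds for each such sum, with $\Phi$ and $\mathcal F$ computed from these parameters, provided that they obey (2). An individual $P_{n\alpha}$ is the difference of two sums. For three flavors $\min(n,N-n)=1$, and all mass states are covered for either mass ordering.

**3. The transition $\nu_\alpha\to\nu_i$.** Let $S$ be the evolution matrix. Its transpose is the evolution matrix for the profile $\mathcal V^*(L-x)$. Hence the results above apply with $d$ measured from the source, in agreement with [1, 5].

**4. The transition $\nu_e\to\nu_e$ for two flavors.** Take the standard potential, and define $u=S_{21}/S_{11}$, $u'=S_{12}/S_{11}$ and $\zeta=\det S/S_{11}^2$. Here $u'$ is the ratio $u$ for the reversed profile. In $\mathcal D$ we have $|\det S|=e^{-yL}$, while (11) gives $|S_{11}|\ge\cos\Phi\,e^{-yL\sin^2\Phi}$. So $|\zeta|\le2e^{-yL\cos2\Phi}$.

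For real $k$, up to a common phase, $S_{11}=S_{22}^*=a$ and $S_{21}=-S_{12}^*=b$. Then

$$
P_{ee}=|a|^2\left[1-\tfrac12\sin^22\theta\,\left(1-|a|^2{\rm Re}\,\zeta\right)+\tfrac12\sin4\theta\,{\rm Re}(u+u')\right]+\sin^22\theta\,({\rm Im}\,b)^2 . \tag{24}
$$

We have $1-|a|^2=|b|^2\le\sin^2\Phi$ and $|\zeta|=|a|^{-2}$. Therefore, replacing $|a|$ by 1 and dropping the last term changes (24) by at most $\frac72\tan^2\Phi$. What remains is linear in $\zeta$, $u$ and $u'$. For two profiles of length $L$ that coincide within $d$ of *both* ends, Eqs. (3) and (19) give

$$
\left|\bar P_{ee}-\bar{\tilde P}_{ee}\right|\le7\tan^2\Phi+\delta+2\mathcal F(L\cos2\Phi). \tag{25}
$$

This extends the three-layer attenuation of [5] to arbitrary profiles.

## VI. Limits on the effect of remote structures

For two flavors and the standard potential we can find the sign of the unattenuated effect and its exact range. Let $v$ be the ratio of the amplitudes of $\nu_{2m}$ and $\nu_{1m}$ in the local basis of eigenstates. For real $k$,

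$$
dv=-i\Delta_m v\,dx+(1+v^2)\,d\theta_m , \tag{26}
$$

where $\Delta_m$ is the level splitting. At a jump, the second term is integrated at fixed $x$.

Let $R$ be the total variation of $2\theta_m$ from its vacuum value up to the detector, maximized over the energies present. Let $\theta_d$ be the angle at the detector. We assume $R\le\pi-4\theta_d$ at all these energies.

From (26), $d|v|\le(1+|v|^2)|d\theta_m|$. Inserting the resulting bound in the integral form of (26), we find at the detector

$$
|v|\le\tan\frac R2,\qquad |v-v_1|\le\tan\frac R2-\frac R2,\qquad v_1\equiv\int d\theta_m(x)\,e^{-i\phi_{x\to L}}, \tag{27}
$$

where $\phi_{x\to L}=\int_x^L\Delta_m dx'$. The probability $P=|\cos\theta_d+v\sin\theta_d|^2/(1+|v|^2)$ obeys the identity

$$
P=P_0-|v|^2\,(P-\sin^2\theta_d),\qquad P_0\equiv\cos^2\theta_d+\sin2\theta_d\,{\rm Re}\,v . \tag{28}
$$

**1. The term $P_0$ is attenuated in all orders.** Let $V_d$ be the potential at the detector and $t=\tan(\theta_d-\theta)$. Then $v=(u+t)/(1-tu)$, and

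$$
t=\frac{\tau}{1+\sqrt{1+\tau^2}},\qquad \tau=\frac{V_d\sin2\theta}{k-V_d\cos2\theta},\qquad \sin2\theta_d=\frac{k\sin2\theta}{\sqrt{(k-V_de^{2i\theta})(k-V_de^{-2i\theta})}} .
$$

Since $|V_d|\le\epsilon_*|k|$, these functions are analytic in $\mathcal D$. They satisfy $|t|\le|\tau|\le\epsilon_*/(1-\epsilon_*)\le\tan\Phi$ and $|\sin2\theta_d|\le1/(1-\epsilon_*)$. Also $dv/du=(1+t^2)/(1-tu)^2$, which is bounded by $1/\cos^22\Phi$. Applying (19) to $h=v\sin2\theta_d$, we obtain

$$
\left|\bar P_0-\bar{\tilde P}_0\right|\le C_0\delta,\qquad C_0=\frac{1}{(1-\epsilon_*)\cos^22\Phi}. \tag{29}
$$

**2. The remainder has a definite sign.** By (27) and the assumption on $R$, we have $P\ge\cos^2(\theta_d+R/2)\ge\sin^2\theta_d$. Inserting $0\le|v|^2\le\tan^2(R/2)$ in (28) and averaging, we get

$$
\boxed{\;\bar P_0-\sin^2\frac R2\,\left(\bar P_0-\overline{\sin^2\theta_d}\right)\le\bar P\le\bar P_0 .\;} \tag{30}
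$$

Thus the measured probability is bounded from above by a quantity that the matter near the detector fixes up to $C_0\delta$. No catch-up term can raise it above this value.

**3. Uniform layer near the detector.** Suppose the density is constant over the last distance $d$. In step 2 of Sec. IV we may take for $\tilde\psi$ the stationary solution proportional to $(1,-t)$. It obeys (11) because $|t|\le\tan\Phi$, and it has $\tilde v=0$. So $\bar P_0$ is within $C_0\delta$ of $\overline{\cos^2\theta_d}$, and

$$
-\sin^2\frac R2\;\overline{\cos2\theta_d}-C_0\delta\;\le\;\bar P_{1e}-\overline{\cos^2\theta_d}\;\le\;C_0\delta . \tag{31}
$$

Since $P_{2e}=1-P_{1e}$, remote structures cannot reduce the $\nu_2\to\nu_e$ regeneration below its adiabatic value by more than $C_0\delta$.

Both limits are approached for any given sequence of densities.

- For the upper limit, make all transitions between layers adiabatic. Then $v\to0$.
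- For the lower limit, choose the thicknesses so that, at the central energy, $v$ is real at each jump and has the sign of the jump. Then $|v|=\tan(R/2)$ in the last layer. Now narrow the energy interval and lengthen the last layer so that $\delta\to0$.

The two-layer configuration of maximal effect in [5] is an example of the second kind. Eq. (31) shows that it is extremal among *all* profiles with the same $R$ and $\theta_d$.

**4. The second order term.** In (28) we have $|P-\cos^2\theta_d|\le|v|$. Together with (27) this gives

$$
\bar P=\bar P_0-\overline{\cos2\theta_d\,|v_1|^2}+O(R^3), \tag{32}
$$

with a remainder independent of $L$. The integral $v_1$ is the familiar sum over jumps [10], and its square corresponds to the second order term of [4].

As a check, take two layers, for which $v_1=e^{-i\phi_d}(\alpha e^{-i\phi_s}+\beta)$. The depth of oscillations in $\phi_s$ is $4|\alpha\beta|\cos2\theta_d$. For a symmetric three-layer profile, after averaging over $\phi_d$, it is $4\beta^2\cos2\theta_d$. Both agree with [5] in this order.

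**5. The Earth.** For the PREM profile [11], $T$ on the diameter is close to twice the central potential, $V\approx4.7\times10^{-13}$ eV. With $\Delta m^2_{21}=7.5\times10^{-5}$ eV$^2$ this gives $\epsilon_*\approx0.125\,(E_{max}/10\ {\rm MeV})$. So (2) holds for $E_{max}<26$ MeV on all trajectories.

As an example, take a Gaussian weight centered at 10 MeV with $\sigma/k_0=0.1$, cut at $E_{max}=17$ MeV. Then $\lambda_{att}\approx1050$ km, $\tan\Phi\approx0.29$ and $\cos2\Phi\approx0.84$. Also $R\lesssim0.42$, below $\pi-4\theta_d\approx0.7$.

The core is at $d\ge2890$ km, and (5) gives $\delta<4\times10^{-5}$. Any change of the core compatible with the same $T$ therefore changes $\bar P_0$ by less than $7\times10^{-5}$, with all orders included. For comparison, the second order contribution of the two core–mantle jumps to $\bar P$ is about $2\times10^{-4}$.

## VII. Discussion and conclusions

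1. The attenuation effect needs neither an expansion in $\epsilon$ nor a separate decoherence layer. It follows from analyticity of the amplitude ratios in $1/E$, together with the finite condition (2). The mass-to-flavor channel is special because the lightest state attracts nearby solutions at complex $1/E$.

2. The $\epsilon^2$ effect of remote structures appears because the probability is not the real part of an analytic function of these ratios. In the averaged logarithm of a ratio of probabilities, all unattenuated terms cancel, Eq. (21). For two flavors, $\ln[P/(1-P)]$ is the only function of $P$ with this property, up to an additive and a multiplicative constant.

3. The logarithm must be taken before averaging. Eq. (21) therefore applies to data that resolve the oscillations. Smoothing such data isolates the matter near the detector without a model of the deep Earth. For unresolved data the relevant results are Eqs. (23), (25) and (30).

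4. The limits (23) and (31) describe the worst case at a given total variation. In the Earth much of the variation is adiabatic, and the actual effect, given by (32), is much smaller.

5. We have not treated $\epsilon_*\ge1/3$, which includes the higher energy supernova neutrinos crossing the core. We also make no claim for flavor-to-flavor transitions with three flavors. There, a $\nu_1\to\nu_3$ conversion at distance $L/\mu_3$ from the detector gives the same vacuum phase as propagation of $\nu_2$ over the whole path. Energy integration does not remove the interference of these two amplitudes.

## References

[1] A. N. Ioannisian and A. Yu. Smirnov, Phys. Rev. Lett. **93**, 241801 (2004) [hep-ph/0404060].

[2] E. Kh. Akhmedov, M. A. Tórtola and J. W. F. Valle, JHEP **0506**, 053 (2005) [hep-ph/0502154]; A. Ioannisian, A. Smirnov and D. Wyler, arXiv:1702.06097.

[3] P. Bakhti and A. Yu. Smirnov, arXiv:2001.08030.

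[4] A. N. Ioannisian, N. A. Kazarian, A. Yu. Smirnov and D. Wyler, Phys. Rev. D **71**, 033006 (2005) [hep-ph/0407138].

[5] A. N. Ioannisian and A. Yu. Smirnov, "Attenuation effect and neutrino oscillation tomography," arXiv:1705.04252.

[6] D. Zhuridov and W. Porwoł, arXiv:2607.09591.

[7] J. Kersten and A. Yu. Smirnov, arXiv:1512.09068.

[8] F. Gesztesy and B. Simon, arXiv:math/9910089; S. Clark and F. Gesztesy, arXiv:math/0102040; A. Sakhnovich, arXiv:math/0511594.

[9] M. V. Berry and S. Klein, Eur. J. Phys. **18**, 222 (1997).

[10] P. C. de Holanda, W. Liao and A. Yu. Smirnov, arXiv:hep-ph/0404042.

[11] A. M. Dziewonski and D. L. Anderson, Phys. Earth Planet. Interiors **25**, 297 (1981).
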